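\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\title{Shrinking targets of arbitrary shape on self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the Hausdorff dimension of the shrinking target set on a Bedford-McMullen sponge for every sequence of open targets. For boxes, and for balls on carpets, we give an entropy formula with no assumption on the centres or the radii. On Bara\'nski sponges we prove a variational principle for boxes and show that the first result can fail.
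\end{abstract}

\maketitle

\section{Introduction and Statements}

\subsection{Introduction}
Let $(X,T)$ be a dynamical system and let $E_n\subset X$. The shrinking target problem of Hill and Velani \cite{HV95} asks for the Hausdorff dimension of the set of points whose $n$th iterate lies in $E_n$ for infinitely many $n$. An upper bound always comes from the Hausdorff content
$$
\HH^s_\infty(A)=\inf\Big\{\sum_i|V_i|^s:A\subseteq\bigcup_iV_i\Big\},
$$
because the set has zero $s$-dimensional measure whenever $\sum_n\HH^s_\infty(T^{-n}E_n)$ converges.

On Ahlfors regular sets, lower bounds in terms of content follow from the large intersection method of Falconer \cite{Fal} and from mass transference principles for open sets, see Koivusalo and Rams \cite{KoRams} and He \cite{He}. Self-affine sets are usually not Ahlfors regular, and they have been studied case by case. We mention Hill and Velani \cite{HV99} on tori, and Koivusalo and Ram\'irez \cite{KoRam} and B\'ar\'any and Troscheit \cite{BT} on generic self-affine sets. The survey of Hu, Huang and Li \cite{HHL} gives a recent account.

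We work with the following sets. For $i=1,\dots,d$, divide $[0,1]$ into $N_i\geq2$ closed intervals $J_{i,0},\dots,J_{i,N_i-1}$, numbered from left to right. Fix a non-empty set of digits $Q\subseteq\prod_i\{0,\dots,N_i-1\}$ and put $D=\sharp Q$. For $q\in Q$, let $F_q$ be the affine map with positive diagonal linear part that sends $[0,1]^d$ onto $\prod_iJ_{i,q_i}$. The attractor $\Lambda$ of $\{F_q\}$ is a \emph{Bara\'nski sponge} \cite{Bar,DS}. If $|J_{i,a}|=1/N_i$ for all $i$ and $a$, it is a \emph{Bedford-McMullen sponge} \cite{KP}, and we order the coordinates so that $N_1\leq\dots\leq N_d$. The \emph{Bedford-McMullen carpets} \cite{Bed,McM} are the case $d=2$, $N_1=N<M=N_2$.

The map $T$ has the $F_q$ as its inverse branches, and where two branches meet we allow either. Thus we put
$$
T^{-n}E=\bigcup_{q_1,\dots,q_n\in Q}F_{q_1}\circ\dots\circ F_{q_n}(E\cap\Lambda),\qquad \Gamma(\{E_n\})=\bigcap_{K\geq1}\bigcup_{n\geq K}T^{-n}E_n.
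$$

The closest earlier work is that of B\'ar\'any and Rams \cite{BR} on Bedford-McMullen carpets. Their targets are either cylinders of depth $\alpha n+o(n)$, or balls of radius $N^{-\alpha n+o(n)}$ whose centres are distributed according to a fully supported ergodic measure. They express the dimension as a maximum, over four probability vectors, of a minimum of six functions. More recently, Allen, Jordan and Ward \cite{AJW} treated rectangular targets with an arbitrary fixed centre on self-similar carpets, that is, for $N=M$.

In this paper we remove the assumptions on the centres, the radii, the shape of the targets and the ambient dimension. We then ask whether the same answer holds on all Bara\'nski sponges. It does not, and we give a replacement for boxes.

\subsection{Main theorems}
On Bedford-McMullen sponges the upper bound above is always sharp.

\begin{theorem}\label{thm:content}
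Let $\Lambda$ be a Bedford-McMullen sponge and let $E_n\subseteq\R^d$ be arbitrary open sets. Then
\begin{equation}\label{eq:content}
\dim_H\Gamma(\{E_n\})=\inf\Big\{s>0:\sum_n\HH^s_\infty(T^{-n}E_n)<\infty\Big\}.
\end{equation}
Moreover, the dimension of a countable intersection of such sets $\Gamma$ is the infimum of their dimensions.
\end{theorem}

For balls and boxes we can evaluate the dimension. Let $\Sigma=Q^\N$, let $\sigma$ be the shift, and let $\pi(\omega)=\lim_nF_{\omega_1}\circ\dots\circ F_{\omega_n}(0)$. We write $\omega_{j,i}$ for the $i$th coordinate of the digit $\omega_j$. The \emph{rectangle} of depths $m_1,\dots,m_d\geq0$ around $\omega$ is
$$
R=\{\omega'\in\Sigma:\omega'_{j,i}=\omega_{j,i}\text{ whenever }j\leq m_i\}.
$$
It is a product $\prod_jQ_j(R)$ of subsets of $Q$, and $Q_j(R)=Q$ for $j>\ell(R):=\max_im_i$.

Let $p$ be a probability vector on $Q$. For $I\subseteq\{1,\dots,d\}$, denote by $h_I(p)$ the entropy of the marginal of $p$ on the coordinates in $I$. Put $\chi_i(q)=-\log|J_{i,q_i}|$ and $\chi_i(p)=\sum_qp(q)\chi_i(q)$. A sequence $\pp=(p_j)_{j\geq1}$ of probability vectors defines the measure $\mu_\pp=\prod_jp_j$ on $\Sigma$. For $k>0$, let $t_i(\pp,k)$ be the least $t$ with $\sum_{j\leq t}\chi_i(p_j)\geq k$, and let $I(j,k)=\{i:j\leq t_i(\pp,k)\}$. Define
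$$
H_k(\pp)=\sum_{j\geq1}h_{I(j,k)}(p_j),\qquad\dim\pp=\liminf_{k\to\infty}\frac{H_k(\pp)}k.
$$
On a Bedford-McMullen sponge $t_i(\pp,k)=\lceil k/\log N_i\rceil$ does not depend on $\pp$, and we set
$$
s_n(R)=\sup\Big\{\inf_{k>0}\frac{H_k(\pp)}k:\ \mu_\pp(\sigma^{-n}R)=1\Big\}.
$$
A \emph{box} is a product of open intervals. Throughout, $\sup\emptyset=\dim_H\emptyset=0$.

\begin{theorem}\label{thm:formula}
Let $\Lambda$ be a Bedford-McMullen sponge. Suppose that the $E_n$ are arbitrary boxes, or that $N_1<\dots<N_d$ and the $E_n$ are arbitrary open Euclidean balls. Then
$$
\dim_H\Gamma(\{E_n\})=\limsup_{n\to\infty}\ \sup\{s_n(R):R\text{ is a rectangle and }\pi R\subseteq E_n\}.
$$
\end{theorem}

This covers every sequence of open balls on every Bedford-McMullen carpet. There the probability vectors can be eliminated. Let $T_{j,a}$ be the number of digits in column $a$ that $\sigma^{-n}R$ allows at position $j+1$. We show in Lemma~\ref{lem:dual} that
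\begin{equation}\label{eq:dual}
s_n(R)=\inf_W\ \frac1{\int_0^\infty W}\sum_{j\geq0}W(j\log N)\,\log\sum_{a:\,T_{j,a}>0}T_{j,a}^{\,W(j\log M)/W(j\log N)}.
\end{equation}
Here $W$ runs over the non-zero, non-increasing, right-continuous step functions on $[0,\infty)$ with bounded support, and terms with $W(j\log N)=0$ are omitted.

We turn to Bara\'nski sponges. Call $\pp$ \emph{admissible} if for infinitely many $n$ there is a rectangle $R$ with $\pi R\subseteq E_n$ and $\mu_\pp(\sigma^{-n}R)=1$.

\begin{theorem}\label{thm:var}
Let $\Lambda$ be a Bara\'nski sponge and let the $E_n$ be arbitrary boxes. Then
$$
\dim_H\Gamma(\{E_n\})=\sup\{\dim\pp:\pp\text{ is admissible}\}.
$$
\end{theorem}

For the dimension of the sponge itself, variational principles of this kind are due to Das and Simmons \cite{DS} and Barral and Brunet \cite{BB}. Unlike the first two theorems, Theorem~\ref{thm:var} involves all the hitting times together. The next result shows that \eqref{eq:content} cannot take its place.

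\begin{theorem}\label{thm:counter}
There are a planar Bara\'nski carpet $\Lambda$, a point $z\in\Lambda$ and an integer $N$ such that the open balls $E_n=B(z,N^{-n})$, in the Euclidean or in the maximum norm, satisfy
$$
\dim_H\Gamma(\{E_n\})\leq0.98\qquad\text{and}\qquad\inf_n\HH^{s}_\infty(T^{-n}E_n)>0\ \text{ for all }0<s\leq0.99.
$$
\end{theorem}

This carpet also belongs to the class of Lalley and Gatzouras \cite{LG}. All our results concern dimension; we do not determine the Hausdorff measure at the critical exponent.

\section{Symbolic dynamics}

The digits $\omega_{1,i},\dots,\omega_{t,i}$ code a \emph{basic interval} of level $t$ in direction $i$. It has length $\exp(-\sum_{j\leq t}\chi_i(\omega_j))$ and contains the $i$th coordinate of $\pi\omega$. A point lies in at most two basic intervals of each level, so $\pi$ is at most $2^d$-to-one. For $U_n\subseteq\Sigma$ put
$$
\Gamma_\Sigma(\{U_n\})=\{\omega:\sigma^n\omega\in U_n\text{ for infinitely many }n\}.
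$$
Since the fibres of $\pi$ are finite,
\begin{equation}\label{eq:lift}
T^{-n}E_n=\pi\sigma^{-n}U_n\quad\text{and}\quad\Gamma(\{E_n\})=\pi\Gamma_\Sigma(\{U_n\})\qquad\text{for }U_n=\pi^{-1}E_n.
\end{equation}

For $k>0$, let $t_i(\omega,k)$ be the least $t$ with $\sum_{j\leq t}\chi_i(\omega_j)\geq k$. The \emph{approximate cube} $B_k(\omega)$ is the rectangle of depths $t_i(\omega,k)$ around $\omega$. For fixed $k$ these cubes partition $\Sigma$. The corresponding products of basic intervals have disjoint interiors and sides comparable to $e^{-k}$, so a set of diameter at most $e^{-k}$ meets boundedly many of them. The mass distribution principle therefore takes the following form. Let $\mu$ be a probability measure on $\Sigma$ with $\mu(A)=1$.
\begin{itemize}
\item[(M1)] If $\liminf_{k\to\infty}-\frac1k\log\mu(B_k(\omega))\geq s$ for $\mu$-a.e.\ $\omega$, then $\dim_H\pi A\geq s$.
\item[(M2)] If $\mu(B_k(\omega))\leq Ce^{-sk}$ for all $k>0$ and all $\omega$, then $\HH_\infty^s(\pi A)\geq c(C,s,\Lambda)>0$.
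\end{itemize}

We call a sequence $\{U_n\}$ \emph{tame} if there are a constant $C$ and families $\RR_n$ of rectangles contained in $U_n$ with the following properties.
\begin{itemize}
\item[(T1)] Every $\omega\in U_n$ differs in at most one position from an element of some $R\in\RR_n$.
\item[(T2)] For all $n,m\geq1$, the string $(Q_1(R),\dots,Q_m(R))$ takes at most $(m+1)^C$ values as $R$ runs over $\RR_n$.
\end{itemize}
Every sequence of rectangles is tame. This includes the cylinders and approximate squares of \cite{BR}. For symbolic targets, admissibility is defined with $R\subseteq U_n$ in place of $\pi R\subseteq E_n$.

\begin{theorem}\label{thm:content2}
Let $\Lambda$ be a Bedford-McMullen sponge and let $U_n\subseteq\Sigma$ be open. Then
$$
\dim_H\pi\Gamma_\Sigma(\{U_n\})=\inf\Big\{s>0:\sum_n\HH^s_\infty(\pi\sigma^{-n}U_n)<\infty\Big\}.
$$
If $\Gamma_1,\Gamma_2,\dots$ are sets of the form $\Gamma_\Sigma(\{U_n\})$ with $U_n$ open, then $\dim_H\pi(\bigcap_r\Gamma_r)=\inf_r\dim_H\pi\Gamma_r$.
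\end{theorem}

\begin{theorem}\label{thm:var2}
Let $\Lambda$ be a Bara\'nski sponge and let $\{U_n\}$ be tame. Then
$$
\dim_H\pi\Gamma_\Sigma(\{U_n\})=\sup\{\dim\pp:\pp\text{ is admissible}\}.
$$
If $\Lambda$ is a Bedford-McMullen sponge, this number equals $s^*:=\limsup_n\sup\{s_n(R):R\subseteq U_n\}$.
\end{theorem}

\section{Heuristics}

A large content gives a well spread measure on the points that hit the target at one time $n$. To bound the dimension from below, we must combine infinitely many such measures. Concatenating them does not work. An approximate cube reads different coordinates to different depths, so near a junction it can see the poor vertical entropy of one measure together with the poor horizontal entropy of the next.

B\'ar\'any and Rams pass from one Bernoulli measure to another through convex combinations, spread over many scales. We borrow this idea, but a general measure has no probability vectors to average. Instead, we sample one sequence from each measure and copy each digit from a randomly chosen sample, with odds that vary slowly. A random set of positions carries its share of the information at every scale, so nothing is lost. This estimate is a pointwise relative of Shearer's inequality \cite{CGFS} and of the sampling lemma of Nisan and Zuckerman \cite{NZ}.

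On a Bara\'nski sponge the depths depend on the digits, and concavity is lost. Barral and Feng \cite{BF} showed that on a carpet with unequal contractions the dimension of Bernoulli measures can have two maxima. In our example, passing from one regime to another pays for a single hit, but the return is costly.

Balls raise a further difficulty. A ball may cut a thin sliver from a neighbouring approximate square whose digits differ from those of the centre. This is why Theorem~\ref{thm:formula} uses all inscribed rectangles. There can be exponentially many of them along the boundary, but changing one digit moves any point of the ball into a family of polynomial size.

Section~\ref{sec:ent} collects the facts on entropy that we need. Sections~\ref{sec:lb} and \ref{sec:ub} contain the lower and upper bounds, and Section~\ref{sec:rem} deduces Theorems~\ref{thm:content}--\ref{thm:var}. Section~\ref{sec:ex} gives examples, including the proof of Theorem~\ref{thm:counter}.

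\section{Entropy and inhomogeneous Bernoulli measures}\label{sec:ent}

\subsection{Inhomogeneous Bernoulli measures}
Since $x\log^2x\leq1$ on $[0,1]$, every probability vector $p$ with at most $D$ entries satisfies
\begin{equation}\label{eq:moment}
\sum_qp(q)\log^2p(q)\leq D.
\end{equation}

\begin{lemma}\label{lem:bern}
On any Bara\'nski sponge, if $\mu_\pp(A)=1$ then $\dim_H\pi A\geq\dim\pp$.
\end{lemma}

\begin{proof}
Let $p^I_j(q)$ be the $p_j$-mass of the digits that agree with $q$ on the coordinates in $I$. By \eqref{eq:moment} and Kolmogorov's strong law, for $\mu_\pp$-a.e.\ $\omega$ and all $i$ and $I$,
$$
\sum_{j\leq t}\big(\chi_i(\omega_j)-\chi_i(p_j)\big)=o(t),\qquad\sum_{j\leq t}\big(-\log p^I_j(\omega_j)-h_I(p_j)\big)=o(t).
$$
Fix $0<\varepsilon<1$ and put $k'=(1-\varepsilon)k$. The first estimate gives $t_i(\omega,k)\geq t_i(\pp,k')$ for large $k$, so
$$
\mu_\pp(B_k(\omega))\leq\prod_jp_j^{I(j,k')}(\omega_j).
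$$
The positions $j$ with $I(j,k')\neq\emptyset$ are $O(k)$, and they split into at most $d$ intervals on which $I(j,k')$ is constant. By the second estimate, the product equals $\exp(-H_{k'}(\pp)+o(k))$. Now apply (M1) and let $\varepsilon\to0$.
\end{proof}

\subsection{Slow transitions}
For $n\geq2$, let $\eta_n(t)$ be $0$ for $t\leq\sqrt n$, be $1$ for $t\geq n$, and be affine in $\log t$ in between. Given integers $n_1\geq2$ and $n_{l+1}\geq n_l^2$, put
\begin{equation}\label{eq:theta}
\theta_1=1-\eta_{n_2},\qquad\theta_l=\eta_{n_l}-\eta_{n_{l+1}}\quad(l\geq2).
\end{equation}
These functions are non-negative and sum to $1$, and at most two of them are positive at any point. We have $\theta_l=1$ on $[n_l,\sqrt{n_{l+1}}]$. If $l\geq2$ and $\theta_l(m)>0$, then $\sqrt{n_l}<m<n_{l+1}$. Comparing slopes in $\log t$ and using $\sum_{j\leq m}\log(m/j)\leq m$, we get
\begin{equation}\label{eq:slow}
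\sum_{j\leq m}|\eta_n(j)-\eta_n(m)|\leq\frac{2m}{\log n},\qquad\sum_{j\leq m}|\theta_l(j)-\theta_l(m)|\leq\frac{2m}{\log n_l}.
\end{equation}
The indices $l$ with $\theta_l(m)>0$ tend to infinity with $m$, so for these indices the last bound is $o(m)$.

\begin{lemma}\label{lem:concave}
Let $\Lambda$ be a Bedford-McMullen sponge, let $\theta_l$ be any non-negative functions with sum $1$, and let $\pp^l$ be sequences of probability vectors. Put $p_j=\sum_l\theta_l(j)p^l_j$ and $m=\lceil k/\log N_1\rceil$. Then
$$
H_k(\pp)\geq\sum_{l:\,\theta_l(m)>0}\Big(\theta_l(m)H_k(\pp^l)-\log D\sum_{j\leq m}|\theta_l(j)-\theta_l(m)|\Big).
$$
\end{lemma}

\begin{proof}
The set $I(j,k)$ is the same for all the sequences, and it is empty for $j>m$. Each $h_I$ is concave and takes values in $[0,\log D]$.
\end{proof}

\subsection{The dual formula}

\begin{lemma}\label{lem:dual}
Formula \eqref{eq:dual} holds on every Bedford-McMullen carpet.
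\end{lemma}

\begin{proof}
We use the minimax theorem \cite{Fan} in the following form. For a family of continuous concave functions $f_k$ on a compact convex set, $\max\inf_kf_k$ equals the infimum of $\max g$ over the finite convex combinations $g$ of the $f_k$.

The sequences with $\mu_\pp(\sigma^{-n}R)=1$ form a compact convex set in the product topology, and we take $f_k=H_k/k$. The convex combinations are the functions $\int H_k\,d\nu(k)/\int k\,d\nu(k)$, where $\nu$ is a finitely supported positive measure on $(0,\infty)$. Put $W(t)=\nu((t,\infty))$. Then $\int k\,d\nu=\int W$ and
$$
\int H_k(\pp)\,d\nu(k)=\sum_{j\geq0}\Big(W(j\log N)\,h_{\{1\}}(p_{j+1})+W(j\log M)\,(h_{\{1,2\}}-h_{\{1\}})(p_{j+1})\Big).
$$
Each term can be maximised separately. It is best to spread the mass uniformly inside each column. The identity $\max_x\sum_ax_a(c_a-\log x_a)=\log\sum_ae^{c_a}$, with $x$ running over probability vectors, then gives \eqref{eq:dual}.
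\end{proof}

\section{Lower bounds}\label{sec:lb}

In this section $\Lambda$ is a Bedford-McMullen sponge. The first proposition is the main step towards Theorem~\ref{thm:content}.

\begin{prop}\label{prop:mix}
Let $s,C>0$, and let $n_l,L_l$ be integers with $2\leq n_l<L_l\leq\sqrt{n_{l+1}}$. Suppose that membership of $K_l\subseteq\Sigma$ depends only on the positions $n_l<j\leq L_l$. Suppose also that $K_l$ carries a probability measure $\mu_l$ with
$$
\mu_l(B_k(\omega))\leq Cn_l^2e^{-sk}\qquad\text{for all }k>0\text{ and }\omega\in\Sigma.
$$
Then $\dim_H\pi(\bigcap_lK_l)\geq s$.
\end{prop}

\begin{proof}
Take $\theta_l$ from \eqref{eq:theta}. Let $\omega^1,\omega^2,\dots$ and $\xi_1,\xi_2,\dots$ be mutually independent, where $\omega^l$ has law $\mu_l$ and $\mathbb P(\xi_j=l)=\theta_l(j)$. Define $\zeta\in\Sigma$ by $\zeta_j=\omega_j^{\xi_j}$, and let $\rho_\xi$ be the law of $\zeta$ given $\xi=(\xi_j)$. Since $\theta_l=1$ on $(n_l,L_l]$, almost surely $\zeta\in\bigcap_lK_l$.

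Fix a large $k$ and put $m=\lceil k/\log N_1\rceil$. For $j\leq m$, let $X_j(\omega)$ be the projection of $\omega_j$ to the coordinates in $I(j,k)$. The cube $B_k(\omega)$ is specified by $X_1(\omega),\dots,X_m(\omega)$. Put $S_l=\{j\leq m:\xi_j=l\}$. By independence,
\begin{equation}\label{eq:factor}
\rho_\xi(B_k(\zeta))=\prod_lP_l,\qquad P_l=\mu_l\{\omega:X_j(\omega)=X_j(\omega^l)\text{ for all }j\in S_l\}.
\end{equation}

Fix $l$ with $\theta_l(m)>0$ and write $X_j=X_j(\omega^l)$. Let $\beta_j(\,\cdot\mid x_1,\dots,x_{j-1})$ be the conditional law of $X_j$ given its predecessors, chosen arbitrarily when the condition has probability zero. Put $Y_j=-\log\beta_j(X_j\mid X_1,\dots,X_{j-1})$. As $n_l<m^2$, the hypothesis gives
\begin{equation}\label{eq:total}
\sum_{j\leq m}Y_j=-\log\mu_l(B_k(\omega^l))\geq sk-\log(Cm^4).
\end{equation}

We first compare $P_l$ with the $Y_j$. Summing over all strings $x=(x_1,\dots,x_m)$,
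$$
\E\Big[P_l\exp\sum_{j\in S_l}Y_j\ \Big|\ \xi\Big]\leq\sum_x\mu_l\{\omega:X_j(\omega)=x_j\text{ for }j\in S_l\}\prod_{j\leq m,\ j\notin S_l}\beta_j(x_j\mid x_1,\dots,x_{j-1})=1.
$$
To see the equality, fix $(x_j)_{j\in S_l}$ and sum over the other $x_j$ in decreasing order of $j$; this removes the product. By Markov's inequality, with probability at least $1-1/k$,
\begin{equation}\label{eq:step1}
-\log P_l\geq\sum_{j\in S_l}Y_j-\log k.
\end{equation}

Next we show that $S_l$ receives its share of the sum \eqref{eq:total}. The conditional entropy $g_j=\E[Y_j\mid X_1,\dots,X_{j-1}]$ lies in $[0,\log D]$. The variables
$$
Z_j=\big(\mathbf 1_{\{\xi_j=l\}}-\theta_l(m)\big)Y_j-\big(\theta_l(j)-\theta_l(m)\big)g_j
$$
are martingale differences for the filtration generated by the pairs $(\xi_j,X_j)$. By \eqref{eq:moment}, $\E Z_j^2\leq\E Y_j^2\leq D$. Chebyshev's inequality shows that $|\sum_{j\leq m}Z_j|\leq k^{7/8}$ with probability $1-O(k^{-3/4})$. On this event, \eqref{eq:slow} and \eqref{eq:total} give
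\begin{equation}\label{eq:step2}
\sum_{j\in S_l}Y_j\geq\theta_l(m)\sum_{j\leq m}Y_j-k^{7/8}-\frac{2m\log D}{\log n_l}\geq\theta_l(m)sk-o(k),
\end{equation}
where the term $o(k)$ is deterministic.

There are at most two indices $l$ with $\theta_l(m)>0$, and their weights sum to $1$. The other factors in \eqref{eq:factor} are at most $1$. Hence \eqref{eq:step1} and \eqref{eq:step2} show that
$$
\rho_\xi(B_k(\zeta))\leq e^{-sk+o(k)}\qquad\text{with probability }1-O(k^{-3/4}).
$$
The error probabilities are summable along the squares $k=u^2$. By the Borel-Cantelli lemma, and because $B_k(\zeta)$ decreases with $k$, almost surely $\liminf_{k\to\infty}-\frac1k\log\rho_\xi(B_k(\zeta))\geq s$. By Fubini's theorem we can fix $\xi$ so that this inequality and $\zeta\in\bigcap_lK_l$ hold for $\rho_\xi$-a.e.\ $\zeta$. Now apply (M1).
\end{proof}

\begin{prop}\label{prop:lb}
For any $\{U_n\}$ and any $0<s<s^*$ there is an admissible $\pp$ with $\dim\pp\geq s$.
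\end{prop}

\begin{proof}
Choose inductively times $n_l\geq2$, rectangles $R_l\subseteq U_{n_l}$ and sequences $\pp^l$ such that
$$
\mu_{\pp^l}(\sigma^{-n_l}R_l)=1,\qquad H_k(\pp^l)\geq sk\text{ for all }k>0,\qquad\sqrt{n_{l+1}}\geq n_l+\ell(R_l).
$$
Put $p_j=\sum_l\theta_l(j)p_j^l$, with $\theta_l$ from \eqref{eq:theta}. Then $p_j=p^l_j$ for $n_l<j\leq n_l+\ell(R_l)$, so $\pp$ is admissible. Lemma~\ref{lem:concave} and \eqref{eq:slow} give $H_k(\pp)\geq sk-o(k)$.
\end{proof}

\section{Upper bounds}\label{sec:ub}

We attach an admissible sequence to each point of the shrinking target set, and cover the point at a scale where this sequence has small entropy. The counting is the method of types, as in \cite{BR,DS}.

\begin{prop}\label{prop:types}
Let $\Lambda$ be a Bara\'nski sponge, let $\{U_n\}$ be tame and let $s>0$. If $\dim\pp<s$ for every admissible $\pp$, then $\dim_H\pi\Gamma_\Sigma(\{U_n\})\leq s$.
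\end{prop}

\begin{proof}
Let $\omega\in\Gamma_\Sigma(\{U_n\})$. By (T1) we can choose times $n_l\geq2$ and rectangles $R_l\in\RR_{n_l}$, with $n_{l+1}\geq2(n_l+\ell(R_l))$, such that $\sigma^{n_l}\omega$ differs from an element of $R_l$ in at most one position. The windows $(n_l,n_l+\ell(R_l)]$ are disjoint. Changing at most one digit of $\omega$ in each window, we obtain a sequence
$$
\omega'\in\bigcap_l\sigma^{-n_l}R_l=:\prod_jQ_j.
$$

Divide $\N$ into the blocks $(u^2,(u+1)^2]$, $u\geq0$. Two positions $j,j'$ are in the same \emph{class} if they lie in the same block and $Q_j=Q_{j'}$. Let $p_j$ be the empirical distribution of the digits of $\omega'$ on the class of $j$. Then $p_j$ is supported on $Q_j$, so $\pp=(p_j)$ is admissible. As $H_k(\pp)$ is non-decreasing in $k$, there are infinitely many integers $k$ with
\begin{equation}\label{eq:good}
H_k(\pp)\leq sk.
\end{equation}

Fix $k$. We cover the projections of all $\omega$ that satisfy \eqref{eq:good}. Let $m$ be the least square with $m\geq k/\min_{i,q}\chi_i(q)$, so that $t_i(\pp,k)\leq m=O(k)$. The \emph{record} of $\omega$ consists of the sets $Q_j$ and vectors $p_j$ for $j\leq m$, the positions $j\leq m$ at which a digit was changed, and the original digits at those positions.

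At most $\log_2m$ of the times $n_l$ are below $m$. By (T2), the sets $Q_j$ and the changes therefore account for $\exp O(\log^2m)$ possibilities. There are at most $2^D\sqrt m$ classes in $[1,m]$, and each has at most $(m+1)^D$ possible empirical distributions. So the number of records is $e^{o(k)}$.

Fix a record. It determines $t_i(\pp,k)$ and hence the largest square $t_i'\leq t_i(\pp,k)$. We count the possible arrays $(\omega'_{j,i})_{i\leq d,\,j\leq t_i'}$. On each class $G$ the array retains a fixed set $I$ of coordinates, and $I\subseteq I(j,k)$ for $j\in G$. The retained digits have a prescribed empirical distribution, of entropy $h_I(p_j)$, so there are at most $\exp(\sharp G\cdot h_I(p_j))$ choices for them. Multiplying over the classes gives at most $e^{H_k(\pp)}\leq e^{sk}$ arrays.

The record and the array determine the rectangle of depths $t_i'$ around $\omega$. Since $[1,t_i']$ is a union of classes and $t_i(\pp,k)-t_i'\leq2\sqrt m$,
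$$
\sum_{j\leq t_i'}\chi_i(\omega_j)=\sum_{j\leq t_i'}\chi_i(p_j)+O(\log m)\geq k-O(\sqrt k).
$$
We have obtained a family of at most $e^{sk+o(k)}$ sets of diameter at most $e^{-k+o(k)}$. Every point of $\pi\Gamma_\Sigma(\{U_n\})$ is covered by this family for infinitely many $k$. Summing over $k$ shows that the set has zero $t$-dimensional measure for each $t>s$.
\end{proof}

\begin{prop}\label{prop:ub}
On a Bedford-McMullen sponge, every admissible $\qq$ satisfies $\dim\qq\leq s^*$.
\end{prop}

\begin{proof}
Let $0<s<\dim\qq$. By Lemma~\ref{lem:bern}, $s<\dim_H\Lambda$. Kenyon and Peres \cite{KP} proved that
$$
\dim_H\Lambda=\max_p\sum_{i=1}^d\frac{h_{\{1,\dots,i\}}(p)-h_{\{1,\dots,i-1\}}(p)}{\log N_i}.
$$
If $p^*$ is a maximiser, the constant sequence $\pp^*=(p^*,p^*,\dots)$ satisfies $H_k(\pp^*)\geq sk$ for all $k>0$.

Take a large $n$ and a rectangle $R\subseteq U_n$ with $\mu_\qq(\sigma^{-n}R)=1$. Put $p_j=(1-\eta_n(j))p^*+\eta_n(j)q_j$. Then $\mu_\pp(\sigma^{-n}R)=1$. Let $k>0$ and $m=\lceil k/\log N_1\rceil$. If $m\leq\sqrt n$, then $H_k(\pp)=H_k(\pp^*)\geq sk$. Otherwise $k$ is large, so $H_k(\qq)\geq sk$, and Lemma~\ref{lem:concave} with \eqref{eq:slow} gives
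$$
H_k(\pp)\geq sk-\frac{4m\log D}{\log n}.
$$
Thus $s_n(R)\geq s-O(1/\log n)$. This holds for infinitely many $n$, so $s^*\geq s$.
\end{proof}

\section{Remaining proofs}\label{sec:rem}

\begin{proof}[Proof of Theorem~\ref{thm:var2}]
If $\pp$ is admissible, then $\mu_\pp$ is carried by $\Gamma_\Sigma(\{U_n\})$. So the first assertion follows from Lemma~\ref{lem:bern} and Proposition~\ref{prop:types}. The second follows from Propositions~\ref{prop:lb} and \ref{prop:ub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:content2}]
If the series converges, then by subadditivity $\pi\Gamma_\Sigma(\{U_n\})$ has zero $s$-dimensional content, and hence dimension at most $s$.

If it diverges, then $\HH^s_\infty(\pi\sigma^{-n}U_n)\geq n^{-2}$ for infinitely many $n$. Fix such an $n$. Frostman's lemma \cite[Theorem~8.8]{Mat} states that a Borel set $A\subseteq\R^d$ of positive content carries a probability measure $\nu$ with $\nu(B(x,r))\leq C_dr^s/\HH^s_\infty(A)$ for all $x$ and $r$. We apply it to the $\sigma$-compact set $A=\pi\sigma^{-n}U_n$.

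Since $U_n$ is a countable union of cylinders, there is a set $K\subseteq\sigma^{-n}U_n$ that depends only on the positions in some interval $(n,L]$ and satisfies $\nu(\pi K)\geq1/2$. As $K$ is compact, the normalised restriction of $\nu$ to $\pi K$ is the image of a probability measure $\mu$ on $K$. For all $k>0$ and $\omega$,
$$
\mu(B_k(\omega))\leq2\nu(\pi B_k(\omega))\leq Cn^2e^{-sk},
$$
where $C$ depends only on $d$ and $s$. Choosing such times inductively with $n_{l+1}\geq L_l^2$, we obtain the data of Proposition~\ref{prop:mix}, and $\bigcap_lK_l\subseteq\Gamma_\Sigma(\{U_n\})$. So the dimension is at least $s$.

Finally, let $0<s<\inf_r\dim_H\pi\Gamma_r$. The series of every $\Gamma_r$ diverges at $s$. In the inductive choice above, use each of the target sequences for infinitely many $l$. Then $\bigcap_lK_l\subseteq\bigcap_r\Gamma_r$, and Proposition~\ref{prop:mix} applies again.
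\end{proof}

It remains to check that boxes and balls are tame.

\begin{lemma}\label{lem:box}
On any Bara\'nski sponge, if the $E_n$ are boxes then $\{\pi^{-1}E_n\}$ is tame.
\end{lemma}

\begin{proof}
Let $E=\prod_i(\alpha_i,\beta_i)$ and $\pi\omega\in E$. Let $m_i$ be the least level at which the basic interval coded by $\omega$ in direction $i$ lies in $(\alpha_i,\beta_i)$. The rectangles of depths $m_i$ around such $\omega$ lie in $\pi^{-1}E$ and cover it. At each level below $m_i$, the basic interval of $\omega$ contains $\alpha_i$ or $\beta_i$, so it is one of at most four. Hence the word $(\omega_{j,i})_{j\leq\min\{m_i,m\}}$ has at most $4N_i$ possible values for each of its $m+1$ possible lengths. This gives (T2).
\end{proof}

\begin{lemma}\label{lem:ball}
On a Bedford-McMullen sponge with $N_1<\dots<N_d$, if the $E_n$ are open Euclidean balls then $\{\pi^{-1}E_n\}$ is tame.
\end{lemma}

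\begin{proof}
In this proof, ``bounded'' means bounded in terms of $d$ and the $N_i$ only. Let $E=B(z,r)$ and $y=\pi\omega\in E$. Put $g=y-z$ and $\kappa=2dN_d^2$.

Call coordinate $i$ \emph{frozen} at position $j$ if $|g_i|\leq\kappa N_i^{-j}$, and \emph{active} otherwise. The positions at which $i$ is frozen form an initial segment of $\N$. Define the \emph{weight} $w_i(j)=|g_i|N_i^{-j}$. A position is \emph{exceptional} if two active coordinates have weights whose ratio lies in $[\kappa^{-1},\kappa]$. Since the $N_i$ are distinct, the number of exceptional positions is bounded.

Let $j$ be non-exceptional, and list the active coordinates by decreasing weight. Among the digits $q\in Q$ that agree with $\omega_j$ on the frozen coordinates, let $q^j$ be the one for which the list $(\operatorname{sgn}(g_i)q_i)$ is lexicographically smallest. If $q^j\neq\omega_j$, let $\delta_j$ be the weight of the first coordinate in the list at which they differ. In all other cases, including exceptional $j$, put $\delta_j=0$. The weights tend to $0$, so $\delta=\max_j\delta_j$ is attained, at $j_0$ say. If $\delta>0$, let $\omega'$ be $\omega$ with $\omega_{j_0}$ replaced by $q^{j_0}$. If $\delta=0$, let $\omega'=\omega$. Put $y'=\pi\omega'$ and $e=y'-y$.

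\emph{The change moves the point inwards.} Suppose that $\delta>0$. We have $e_i=0$ unless $i$ is active at $j_0$, and for active $i$,
$$
|e_i|\leq N_dN_i^{-j_0}\leq|g_i|,\qquad|g_ie_i|\leq N_dw_i(j_0),\qquad e_i^2\leq N_d^2w_i(j_0)/\kappa.
$$
The first changed coordinate has $g_ie_i\leq-\delta$, and the later ones have weight less than $\delta/\kappa$. Therefore
$$
|y'-z|^2-|y-z|^2=\sum_i(2g_ie_i+e_i^2)\leq-2\delta+\frac{2dN_d^2}{\kappa}\delta=-\delta.
$$
Whether or not $\delta=0$, we conclude that $\delta':=r^2-|y'-z|^2>\delta$ and $|y_i'-z_i|\leq2|g_i|$.

\emph{The rectangle.} Let $m_i$ be the least non-negative integer with
$$
N_i^{-m_i}\big(4|g_i|+N_i^{-m_i}\big)<\delta'/d,
$$
and let $R$ be the rectangle of depths $m_i$ around $\omega'$. Every $x\in\pi R$ satisfies $|x_i-y'_i|\leq N_i^{-m_i}$, so $|x-z|^2<|y'-z|^2+\delta'=r^2$. Thus $R\subseteq\pi^{-1}E$. The family of all rectangles obtained in this way satisfies (T1).

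\emph{Counting.} Call $j$ \emph{special} if it is exceptional, if $j=j_0$, or if $m_i-1-\log_2(5d)<j\leq m_i$ for some $i$. The number of special positions is bounded. Let $j\leq m_i$ be non-special, with $i$ active at $j$. Then $i$ is active at $m_i-1$, and the minimality of $m_i$ gives $5w_i(m_i-1)\geq\delta'/d$. Hence
$$
w_i(j)\geq2^{m_i-1-j}w_i(m_i-1)\geq\delta'>\delta_j.
$$
So $i$ precedes any coordinate at which $\omega_j$ and $q^j$ differ, and $\omega'_{j,i}=\omega_{j,i}=q^j_i$.

It follows that $(Q_1(R),\dots,Q_m(R))$ is determined by the following data.
\begin{itemize}
\item The numbers $\min\{m_i,m\}$ and the signs of the $g_i$.
\item The special positions $j\leq m$ and the digits $\omega'_j$ there.
\item For each pair $i<i'$, the set of $j\leq m$ with $w_i(j)<w_{i'}(j)$. This is an initial segment.
\item For each $i$, the number $f_i$ of positions $j\leq m$ at which $i$ is frozen, and the digits $\omega_{1,i},\dots,\omega_{f_i,i}$.
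\end{itemize}
If $f_i\geq1$, these last digits code a basic interval within distance $\kappa N_i^{-f_i}$ of $z_i$, so they take at most $2\kappa+3$ values. Altogether there are at most $(m+1)^C$ possibilities with $C$ bounded. This is (T2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:content}, \ref{thm:formula} and \ref{thm:var}]
Put $U_n=\pi^{-1}E_n$ and use \eqref{eq:lift}. The $U_n$ are open, so Theorem~\ref{thm:content} follows from Theorem~\ref{thm:content2}. The other two follow from Theorem~\ref{thm:var2} and Lemmas~\ref{lem:box} and \ref{lem:ball}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Self-similar sponges}
If $N_1=\dots=N_d=N$, then uniform vectors are optimal at every position, and
$$
s_n(R)=\inf_{m\geq0}\frac{n\log D+\sum_{j\leq m}\log\sharp Q_j(R)}{(n+m)\log N}.
$$
So Theorem~\ref{thm:formula} gives a formula of the type found in \cite{AJW}, in every dimension and for moving centres.

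\subsection{Dependence on the order of the digits}
In \cite{BR} the centres enter the formula through one number $H$, an average of the logarithmic sizes of their columns. For general centres this number is not enough.

Let $N=4$, $M=16$ and $Q=\{(0,0),\dots,(0,15),(2,0)\}$. Take any $\omega^{(n)}\in\Sigma$ and let $E_n=B(\pi\omega^{(n)},4^{-n})$. For $\frac12\leq x\leq1$, put $G_n(x)=\frac1n\sharp\{j:n/2<j\leq xn,\ \omega^{(n)}_{j,1}=0\}$.

\begin{claim}
We have $\dim_H\Gamma(\{E_n\})=\limsup_n\Delta_n$, where
$$
\Delta_n=\inf_{1/2\leq x\leq1}\frac{\log_417+x+2G_n(x)}{2(1+x)}.
$$
\end{claim}

\begin{proof}
The two columns are not adjacent. So the sequences in $\pi^{-1}E_n$ share their first $n$ horizontal digits with $\omega^{(n)}$, and their first $\lfloor n/2\rfloor$ vertical digits take boundedly many values. For each $x$, the set $T^{-n}E_n$ is therefore covered by $O(17^n16^{nG_n(x)}2^{2xn})$ sets of diameter $O(4^{-2(1+x)n})$. This gives the upper bound.

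Let $R$ be the rectangle of depths $n+1$ and $\lceil n/2\rceil+1$ around $\omega^{(n)}$. Then $\pi R\subseteq E_n$. Take $p_j$ uniform on $Q$ for $j\leq n$, and uniform on $Q_{j-n}(R)$ for $n<j\leq2n+1$. For larger $j$, give each column mass $1/2$, spread uniformly.

Write $k=tn\log4$. For $t\leq2$ we have $H_k(\pp)\geq k$. For $t\geq2$, up to an error $O(1/n)$, the quantity $H_k(\pp)/(n\log4)$ behaves as follows. It equals $\log_417+(t-2)/2$ for $t\in[2,3]$. It equals the numerator in $\Delta_n$ for $t=2(1+x)\in[3,4]$. It grows with slope $1$ for $t\geq4$. As $\Delta_n<1$, we get $s_n(R)\geq\Delta_n-O(1/n)$, and Theorem~\ref{thm:formula} gives the lower bound.
\end{proof}

Suppose that the horizontal digits of $\omega^{(n)}$ are $0$ on $(n/2,3n/4]$ and $2$ on $(3n/4,n]$. Then the dimension is $(\log_417+\frac12)/3=0.847\ldots$. With the two blocks exchanged, it is $(\log_417+\frac34)/\frac72=0.798\ldots$. The average of the logarithmic column sizes over $(n/2,n]$ is the same in both cases.

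By Theorem~\ref{thm:var2}, the same computation applies when the targets are approximate squares. In particular, the hypothesis on the centres in \cite[Theorem~2.2]{BR}, as stated in the arXiv version of March 2017, needs to be strengthened.

\subsection{Failure of the content formula}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $N=2^{50}$. Divide the horizontal axis into $N$ equal intervals. Divide the vertical axis into $N^2-1$ intervals of length $N^{-2}$, followed by $N^2$ intervals of length $N^{-4}$. Let $Q=Q'\cup Q''$, where
$$
Q'=\{0\}\times\{0,\dots,N^2-2\},\qquad Q''=\{1,\dots,N-1\}\times\{N^2-1\}.
$$
Let $b=(1,N^2-1)$ and $z=\pi(b,b,\dots)$. The first coordinate of $z$ is $1/(N-1)$. In either norm, $\pi^{-1}E_n$ contains every sequence that starts with $n+1$ copies of $b$, and each of its elements starts with $n-1$ copies of $b$.

\emph{The content.} Let $p_j$ be uniform on $Q'$ for $j\leq n$, concentrated on $b$ for $n<j\leq2n+1$, and uniform on $Q''$ afterwards. Then $\mu_\pp$ is carried by $\sigma^{-n}\pi^{-1}E_n$. For $k=t\log N$, every approximate cube satisfies
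$$
\mu_\pp(B_k(\omega))\leq(N^2-1)^{-\min\{t/2,\,n\}}(N-1)^{-\max\{t-2n-1,\,0\}}\leq(N-1)^{1-t}\leq Ne^{-0.99k}.
$$
The assertion on the contents follows from (M2).

\emph{The dimension.} It suffices to treat the maximum norm, whose balls are boxes and contain the Euclidean ones. By Theorem~\ref{thm:var}, we must rule out an admissible $\pp$ with $\dim\pp>0.98$. Suppose that there is one. Then there are infinitely many $n$, which we call hitting times, such that $p_j$ is concentrated on $b$ for $n<j<2n$.

Put $x_j=p_j(Q'')$. Let $X(t)=\sum_{j\leq t}x_j$ for integers $t$, extended linearly in between, and let $\rho(t)=X(t)/t$. Since $\log2=0.02\log N$,
$$
\frac{h_{\{1\}}(p_j)}{\log N}\leq0.02+x_j,\qquad\frac{h_{\{1,2\}}(p_j)}{\log N}\leq0.02+x_j+2(1-x_j),\qquad\frac{\chi_2(p_j)}{\log N}=2+2x_j.
$$
For real $m\geq1$, put $t=\phi(m):=2m+2X(m)$ and $k=t\log N$. Then $t_1(\pp,k)=\lceil t\rceil$ and $t_2(\pp,k)=\lceil m\rceil$, so
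$$
\frac{H_k(\pp)}{\log N}\leq0.02t+X(t)+2(m-X(m))+O(1)=1.02t+X(t)-4X(m)+O(1).
$$
As $\dim\pp>0.98$, it follows that for all large $m$,
\begin{equation}\label{eq:drift}
\rho(\phi(m))\geq\psi(\rho(m)),\qquad\text{where }\psi(x)=\frac{2x}{1+x}-0.04.
\end{equation}
The function $\psi$ is increasing, and $\psi(x)\geq x+0.007$ on $[0.1,0.9]$. The function $\phi$ is continuous and increasing, and $2m\leq\phi(m)\leq4m$.

At a large hitting time $n$ we have $X(2n)\geq n-1\geq0.8n$. Hence $\rho\geq0.1$ on $[2n,\phi(2n)]\subseteq[2n,8n]$. The images of this interval under the iterates of $\phi$ cover $[2n,\infty)$. Iterating \eqref{eq:drift}, we find that $\rho(m)\geq0.9$ for all large $m$.

Now take a much later hitting time $n$ and $k=(2n-1)\log N$. The positions $n<j<2n$ carry no entropy, so
$$
\frac{H_k(\pp)}{\log N}\leq0.02n+2n-X(n)\leq1.12n.
$$
This gives $\dim\pp\leq0.56$, a contradiction.
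\end{proof}

\end{document}
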